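\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cp}{\mathbb{CP}}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Intersections of the Clifford Torus with a Random Real Lagrangian}
\author{Claude}
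\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract }
We study the number $N$ of points in which the Clifford torus in $\cp^n$ meets the image of $\rp^n$ under a random unitary matrix. Floer theory gives $N\geq 2^{\lceil n/2\rceil}$, and the Crofton formula gives an exponentially larger mean. We first show that the variance of $N/\E N$ is asymptotic to $1/n$. We then show that a single explicit polynomial in the entries of the matrix accounts for almost all of this variance. Finally, we deduce that $\sqrt n\,(N/\E N-1)$ converges to a standard Gaussian. This answers a question of Dimitroglou Rizell and Evans.

\section{Introduction}

Using Floer cohomology in characteristic two, Alston \cite{Al} and Alston and Amorim \cite{AA} proved that the Clifford torus $T^n\subset\cp^n$ meets every transverse Hamiltonian image of $\rp^n$ in at least $2^{\lceil n/2\rceil}$ points. One reason to want such a bound is Oh's conjecture \cite{Oh} that $T^n$ has the least volume in its Hamiltonian isotopy class. Indeed, by the Crofton formula, the volume of a Lagrangian is a fixed multiple of the average number of points in which it meets $g\rp^n$, for $g\in U(n+1)$. Goldstein \cite{Go} obtained a better volume bound by intersecting the torus with its own rotations, and Luo, Ma and Yin \cite{LMY} have recently proposed a proof of the conjecture for $n=2$. For $n\geq3$ the conjecture is open, and we do not settle it here.

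The obstacle to this approach is visible for $T^n$ itself. Let $g\in U(n+1)$ be distributed according to Haar measure and put
$$N=\sharp\big(T^n\cap g\rp^n\big).$$
The Floer bound is attained for some $g$ (see \cite{DE}), but the mean is exponentially larger, as Alston observed:
\begin{equation}\label{mean}
\E N=(n+1)\frac{\Vol(T^n)}{\Vol(\rp^n)}=\big(1+O(n^{-1})\big)\sqrt{\frac n\pi}\Big(\frac{2\pi}{e}\Big)^{(n+1)/2}.
\end{equation}
Dimitroglou Rizell and Evans \cite{DE} call this excess \emph{surplusection}. They point out that a large mean might come from a very small set of matrices. They determine the distribution of $N$ for $n=2$, and ask how it behaves as $n\to\infty$. They also formulate a refinement of Oh's conjecture in which this distribution plays the role of the volume of $T^n$.

In this article we determine the limiting distribution. Our main result is

\begin{theorem}\label{main}
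As $n\to\infty$,
$$\frac{\Var N}{(\E N)^2}=\frac1n+O(n^{-5/4}),$$
and $\sqrt n\,(N/\E N-1)$ converges in distribution to a standard Gaussian.
\end{theorem}

The fluctuations are not caused by the individual intersection points, of which there are exponentially many. They can be read off directly from the matrix.

\begin{theorem}\label{formula}
Let $X(g)=\sum_j|(gg^T)_{jj}|^2$. Then
$$\E\Big(\frac{N}{\E N}-\frac X2\Big)^2=O(n^{-5/4}).$$
\end{theorem}

In particular, the surplusection is spread almost evenly over the unitary group.

\begin{corollary}\label{typical}
For every $\delta>0$, outside a set of matrices of measure $O(\delta^{-2}n^{-1})$ we have $|N/\E N-1|\leq\delta$. Thus, with probability tending to one, $N$ exceeds the Floer bound by a factor $(\pi/e)^{n/2+O(\log n)}$.
\end{corollary}

The number $N$ counts the real solutions of $n$ quadratic equations in $\rp^n$. Second moments of such counts have been studied with the Kac--Rice formula when the equations are Gaussian, notably by Wschebor \cite{Ws} and Subag \cite{Su}. A central limit theorem for Gaussian systems of large degree is proved in \cite{AADL}. We follow the same second moment method, but here all the equations come from one unitary matrix. The main difficulty is that the Jacobians at two intersection points fluctuate on a scale much larger than their mean. We show that they are nevertheless almost uncorrelated, by expanding them in spherical functions on the Lagrangian Grassmannian.

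The article is arranged as follows. Section 2 collects some linear algebra and the notation. Section 3 expresses the first two moments of $N$ as integrals and states the estimate on Jacobians that we need. In Section 4 we compute the variance, and in Section 5 we deduce the results above. Section 6 recalls the theory of spherical functions, which is used in Section 7 to prove the estimate stated in Section 3.

\section{Lagrangian Planes}

Throughout, $C$ and $c$ denote positive absolute constants, and dimensions are assumed to be large in asymptotic statements. Hermitian products are linear in the first variable.

A Lagrangian plane $L$ in a Hermitian space of dimension $r$ is the fixed set of a unique antiunitary involution $\sigma_L$. In a unitary basis $\sigma_Lx=S\bar x$, where $S$ is a symmetric unitary matrix. If $L=u\R^r$ then $S=uu^T$. A \emph{random} plane is one whose law is invariant under the unitary group. For two planes put
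$$\Delta(L,P)=|\det(1-\sigma_L\sigma_P)|.$$
If $\theta_1,\dots,\theta_r$ are the angles between them, then $\Delta=\prod_k2|\sin\theta_k|$. So $\Delta$ is symmetric, and $2^{-r}\Delta$ is the Jacobian of the orthogonal projection of $L$ to the orthogonal complement of $P$.

\begin{lemma}\label{reduce}
Let $e$ be a unit vector with $s=\langle\sigma_Le,e\rangle\neq1$. Let $\pr$ be the projection onto the Hermitian complement $e^\perp$, and let $v=\pr\sigma_Le$. Then
$$x\mapsto\pr\sigma_Lx+(1-s)^{-1}\langle v,x\rangle v$$
is the involution of a Lagrangian plane $L^e\subset e^\perp$. For every Lagrangian plane $P'\subset e^\perp$,
$$\Delta(L,\R e\oplus P')=|1-s|\,\Delta(L^e,P').$$
\end{lemma}

\begin{proof}
Complete $e$ by an orthonormal basis of $P'$, and write the matrix of $\sigma_L$ as $S=\left(\begin{smallmatrix}s&v^T\\ v&A\end{smallmatrix}\right)$. The map in the statement has the symmetric matrix $S'=A+vv^T/(1-s)$. If $x_0=v^Tx/(1-s)$, then $S(x_0,x)=(x_0,S'x)$. Hence $S'$ is unitary. The last assertion is the Schur complement formula $\det(1-S)=(1-s)\det(1-S')$.
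\end{proof}

If $s=1$ then $e\in L$, and $\Delta(L,\R e\oplus P')=0$.

\begin{lemma}\label{moments}
Let $L$ be random in dimension $k$, and let $e$ be fixed. Then $L^e$ is a random plane independent of $s$. The law of $s$ is invariant under rotations, and for $a,b\geq0$ and $\gamma=(k+1)/2$,
\begin{equation}\label{gauss}
\E\,(1-s)^a(1-\bar s)^b=\frac{\Gamma(\gamma)\Gamma(\gamma+a+b)}{\Gamma(\gamma+a)\Gamma(\gamma+b)}.
\end{equation}
\end{lemma}

\begin{proof}
The unitary group of $e^\perp$ preserves $s$ and acts equivariantly on $L^e$, which gives the first claim. The variable $s$ has the law of $x^Tx$, where $x$ is uniform on the unit sphere of $\C^k$. Integrating monomials over the sphere gives, in terms of rising factorials,
\begin{equation}\label{smom}
\E|s|^{2j}=\frac{4^j\,j!\,(k/2)_j}{(k)_{2j}}=\frac{j!}{(\gamma)_j}.
\end{equation}
Expanding both binomials, the left side of \eqref{gauss} becomes $\sum_j(-a)_j(-b)_j/(j!\,(\gamma)_j)$. Now apply Gauss's summation formula.
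\end{proof}

By iteration, if one of two planes in dimension $r$ is random, then $\Delta$ is a product of independent factors $|1-s|$, one for each $k=1,\dots,r$. Decompositions of this kind go back to \cite{BHNY}. Therefore
\begin{equation}\label{Mr}
M_r:=\E\Delta=\prod_{k=1}^r\frac{\Gamma(\frac{k+1}2)\Gamma(\frac{k+3}2)}{\Gamma(\frac{k+2}2)^2}\geq c\sqrt r,\qquad \E\Delta^2=\frac{(r+2)(r+3)}6.
\end{equation}
For the inequality, note that the $k$th factor is $1+\frac1{2k}+O(k^{-2})$. Put $f_L(P)=\Delta(L,P)/M_r$, and, averaging over a random $P$, put
$$K(L,L')=\E\,f_L(P)f_{L'}(P).$$
By \eqref{Mr} and the Cauchy--Schwarz inequality,
\begin{equation}\label{crude}
K(L,L')\leq\E f_L^2\leq Cr.
\end{equation}

Finally, let $d=n+1$ and give $\cp^n$ the metric of holomorphic sectional curvature $4$. Then
$$\Vol(\cp^n)=\frac{\pi^n}{n!},\qquad\Vol(\rp^n)=\frac{\pi^{d/2}}{\Gamma(d/2)},\qquad\Vol(T^n)=\frac{(2\pi)^n}{d^{d/2}}.$$
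The Clifford torus is the image of $\T=\{w\in\C^d:|w_j|=1\text{ for all }j\}$. We multiply vectors coordinatewise, and write $\one=(1,\dots,1)$ and $p_k=\sum_jw_j^k$. The tangent plane $iw\R^d$ of $\T$ at $w$ has the involution
$$\sigma_wx=-w^2\bar x.$$
We identify the tangent space of $\cp^n$ at $[w]$ with $w^\perp$. The involution of $T_{[w]}T^n$ is then the restriction of $\sigma_w$ to $w^\perp$.

\section{Classical Integral Geometry}

Let $R=g\rp^n$ be random, and assume $n\geq2$. For $k=1,2$ consider the manifold of tuples $(R,x_1,\dots,x_k)$ with $x_i\in R$, carrying the measure $dR\otimes\mathrm{vol}_R^{\otimes k}$. When $k=2$ we keep only the pairs whose distance $\delta$ lies in $(0,\pi/2)$. The projection to the points $x_i$ is a submersion. The image measure has a density $\kappa_k$, and on each fiber there is a conditional law of $R$. The coarea formula gives the kinematic, or Kac--Rice, identity (see \cite{Ho})
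\begin{equation}\label{KR}
\E\sum_{x_1,\dots,x_k\in T^n\cap R}F(R)=\int_{(T^n)^k}\kappa_k\;\E\Big[F(R)\prod_i2^{-n}\Delta(T_{x_i}T^n,T_{x_i}R)\,\Big|\,x_1,\dots,x_k\in R\Big].
\end{equation}
Clearly $\kappa_1=\Vol(\rp^n)/\Vol(\cp^n)$. Comparing geodesic spheres in $\rp^n$ and $\cp^n$ gives
$$\kappa_2=\kappa_1\,\frac{\Vol(S^{n-1})\sin^{n-1}\delta}{\Vol(S^{2n-1})\sin^{2n-1}\delta\,\cos\delta}.$$
The conditional laws are invariant under the stabilizer of the points. In particular, given $x\in R$, the plane $T_xR$ is random.

Taking $k=1$ gives $\E N=\kappa_1\Vol(T^n)2^{-n}M_n$. The same computation applies with $\rp^n$ in place of $T^n$, and then the count is $n+1$. This yields \eqref{mean}. We also obtain

\begin{proposition}\label{first}
Let $F$ be a bounded measurable function of $R$ which is invariant under the diagonal torus. Let $x=[\one]$ and $L=T_xT^n$. Then
$$\E[NF]=\E N\cdot\E\big[F(R)f_L(T_xR)\,\big|\,x\in R\big].$$
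\end{proposition}

We turn to the second moment. Using the torus action, we may take the two points to be $[\one]$ and $[w]$, with $w$ uniform in $\T$. They are at distance $\pi/2$ exactly when $p_1=0$, a condition of codimension two. The family of all $R$ through such a pair has only one more dimension than for a general pair. So almost every $R$ contains no such pair of points of $T^n$.

\emph{From now on we multiply $w$ by a phase so that $p_1>0$.} Put $q=p_1/d=\cos\delta$ and
$$e_1=\frac{\one}{\sqrt d},\qquad e_2=\frac{w-q\one}{\sqrt{d(1-q^2)}},\qquad e_1'=\frac w{\sqrt d},\qquad e_2'=\frac{\one-qw}{\sqrt{d(1-q^2)}}.$$
Given that $R$ contains both points, it is the image of
$$\R e_1\oplus\R e_2\oplus P'=\R e_1'\oplus\R e_2'\oplus P',$$
where $P'$ is a random plane in $W=\{\one,w\}^\perp$. A direct computation gives
$$\overline{\langle\sigma_{\one}e_2,e_2\rangle}=\langle\sigma_we_2',e_2'\rangle=-\frac{p_2/d-q^2}{1-q^2}.$$
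By Lemma \ref{reduce}, the values of $\Delta$ at the two points are $b\,\Delta(L,P')$ and $b\,\Delta(L',P')$, where
\begin{equation}\label{bdef}
b=\frac{|1-2q^2+p_2/d|}{1-q^2},\qquad L=(T_{[\one]}T^n)^{e_2},\qquad L'=(T_{[w]}T^n)^{e_2'}.
\end{equation}
We write $K=K(L,L')$, and interpret $b^2K$ as zero if $b=0$. For a function $\Phi$ of $w$, define the radial density $h_\Phi$ by requiring
$$\E\big[\Phi\,G(p_1)\big]=2\pi\int_0^dG(x)h_\Phi(x)\,x\,dx$$
for all bounded $G$. When $\Phi=1$ we write $h$; this is the density of the endpoint of a planar random walk with $d$ unit steps.

\begin{proposition}\label{second}
Let $\tau=\sqrt{d/2}\;\Gamma(\frac d2)/\Gamma(\frac{d+1}2)=1+\frac1{4d}+O(d^{-2})$. Then
\begin{equation}\label{R2}
\frac{\E N(N-1)}{(\E N)^2}=\tau^{-3}\sqrt{2\pi d}\int_0^dh_{b^2K}(x)\Big(1-\frac{x^2}{d^2}\Big)^{-n/2}dx.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{KR} and the discussion above, the left side equals
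$$\frac{\Vol(S^{n-1})}{\kappa_1\Vol(S^{2n-1})}\Big(\frac{M_{n-1}}{M_n}\Big)^2\,\E\big[q^{-1}(1-q^2)^{-n/2}\,b^2K\big].$$
The first factor is $\tau/\sqrt{2\pi d}$, and $M_n/M_{n-1}=\tau^2$ by \eqref{Mr}. The expectation is $2\pi d$ times the integral in \eqref{R2}.
\end{proof}

The bound \eqref{crude} is much too weak to evaluate \eqref{R2}: it loses a factor of order $n$, whereas we need an error smaller than $1/n$. What we need is the following expansion, whose proof is postponed to Section 7.

\begin{proposition}\label{decor}
Let $L,L'$ be Lagrangian planes in dimension $r$, and let $\Lambda=\sigma_L\sigma_{L'}$. Suppose that $|\tr\Lambda|$ and $|\tr\Lambda^2|$ are at most $2r^{11/20}$. Then, uniformly in $L$ and $L'$, with $t=\tr\Lambda/r$,
$$K(L,L')=1+\re t+\tfrac14|t|^2+\tfrac34\re t^2+O(r^{-5/4}).$$
\end{proposition}

\section{The Variance of $N$}

We write $x=\sqrt d\,u$, so that $q=u/\sqrt d$, and split the integral \eqref{R2} at $u_0=\sqrt{24\log d}$. We begin with the pairs of points for which $u$ is large.

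\begin{lemma}\label{tail}
For $0<q<1$ and $d\geq5$ we have
$$h(dq)\leq C(1-q)^{-2}(1-q^2)^{d/2}e^{-dq^2/4}\qquad\text{and}\qquad b^2\leq4d(1-q).$$
\end{lemma}

\begin{proof}
For $\lambda\geq0$ let $\nu$ be the probability measure on the unit circle with density proportional to $e^{\lambda\cos\theta}$. With $I_0$ the modified Bessel function,
$$h(x)=I_0(\lambda)^de^{-\lambda x}\,\nu^{*d}(x),$$
where $\nu^{*d}$ is the planar density of the convolution. The density of $\nu$ on the circle has supremum and total variation at most $C(1+\lambda)^{1/2}$. Van der Corput's lemma therefore gives $|\hat\nu(\xi)|\leq C(1+\lambda)^{1/2}|\xi|^{-1/2}$. Since also $|\hat\nu|\leq1$,
\begin{equation}\label{five}
\sup\nu^{*d}\leq C\int_{\R^2}|\hat\nu|^5\leq C(1+\lambda)^2.
\end{equation}

Choose $\lambda=q/2+q/(1-q^2)$, and let $q=Q(\lambda)$ be the inverse function. The function $A=I_0'/I_0$ satisfies $A'=1-A/\lambda-A^2$. With $z=1-Q^2\in(0,1)$,
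$$Q'=\frac{2z^2}{4-2z+z^2}>\frac{z^2}{2+z}=1-\frac Q\lambda-Q^2.$$
Near zero, $Q\sim2\lambda/3$ and $A\sim\lambda/2$. Hence $A<Q$ for all $\lambda>0$, and so
$$\log I_0(\lambda)-\lambda q\leq\int_0^\lambda Q-\lambda q=-\int_0^q\Big(\frac t2+\frac t{1-t^2}\Big)dt=-\frac{q^2}4+\frac12\log(1-q^2).$$
Since $1+\lambda\leq C/(1-q)$, the first inequality follows.

For the second, put $a_j=\re w_j$. Then
$$1-2q^2+\frac{p_2}d=\frac2d\sum_j(w_j-q)(a_j-q).$$
We have $\frac1d\sum|w_j-q|^2=1-q^2$. Also, $q$ is the mean of the $a_j$, so
$$\frac1d\sum(a_j-q)^2\leq\frac1d\sum(1-a_j)^2\leq\frac1d\Big(\sum(1-a_j)\Big)^2=d(1-q)^2.$$
The Cauchy--Schwarz inequality gives $b^2\leq4d(1-q)^2/(1-q^2)\leq4d(1-q)$.
\end{proof}

For small $u$ we need precise expansions. The first one is due to Rayleigh \cite{Ra}.

\begin{lemma}\label{local}
Let $y=p_2/d$ and $H(u)=(\pi d)^{-1}e^{-u^2}$. Uniformly for $0<u\leq u_0$, at the point $x=\sqrt d\,u$,
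\begin{align*}
h/H&=1-\frac{u^4-4u^2+2}{4d}+O(d^{-3/2}),&h_y/H&=\frac{u^2}{2d}+O(d^{-3/2}),\\
h_{|y|^2}/H&=\frac1d+O(d^{-3/2}),&h_{y^2}/H&=O(d^{-3/2}).
\end{align*}
\end{lemma}

\begin{proof}
In this proof we do not normalize the phase of $w$. By equivariance under rotations, each $h_\Phi$ above is the restriction to the positive axis of the density of the image of $\Phi\,dw$ under $p_1:\T\to\C$. At $\xi=te^{i\phi}$ the Fourier transforms of these densities, for $\Phi=1,y,|y|^2,y^2$, are
\begin{gather*}
J_0^d,\qquad-e^{2i\phi}J_2J_0^{d-1},\qquad d^{-1}J_0^d+(1-d^{-1})J_2^2J_0^{d-2},\\
e^{4i\phi}\big(d^{-1}J_4J_0^{d-1}+(1-d^{-1})J_2^2J_0^{d-2}\big),
\end{gather*}
where the Bessel functions are evaluated at $t$. We have $|J_0(t)|\leq e^{-ct^2}$ for $t\leq1$, and $|J_0(t)|\leq\min(1-c,Ct^{-1/2})$ for $t\geq1$. So the range $t\geq d^{-1/2}\log d$ contributes less than any power of $d$ to the inversion integral.

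On the remaining range put $\eta=\sqrt d\,\xi$. Each transform has an expansion, to any order, of the form $e^{-|\eta|^2/4}\sum_jd^{-j}P_j(\eta)$, where the $P_j$ are polynomials in $\eta$ and $\bar\eta$. Up to the order $d^{-1}$, the four sums are
$$1-\frac{|\eta|^4}{64d},\qquad-\frac{\eta^2}{8d},\qquad\frac1d,\qquad0.$$
Their inverse transforms give the stated main terms. Each later term gives $H(u)d^{-j}$ times a polynomial in $u$, with $j\geq2$, and is absorbed in the error. The remainder after thirty terms is also absorbed, since $e^{-u^2}\geq d^{-24}$.
\end{proof}

Next we compute the traces that appear in Proposition \ref{decor}. Put $\rho=d^{-9/20}$.

\begin{lemma}\label{trace}
Suppose that $|p_k|\leq\rho d$ for $k=1,2,3,4$. For the planes in \eqref{bdef}, the operator $\Lambda=\sigma_L\sigma_{L'}$ satisfies
$$\tr\Lambda=\bar p_2+O(\rho),\qquad\tr\Lambda^2=\bar p_4+O(1).$$
\end{lemma}

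\begin{proof}
Put $\eps_k=w^k/\sqrt d$. Then $\sigma_{\one}\eps_k=-\eps_{-k}$ and $\sigma_w\eps_k=-\eps_{2-k}$. By hypothesis $\langle\eps_k,\eps_l\rangle=O(\rho)$ for $0<|k-l|\leq4$. Let $[k,l]$ denote the antilinear operator $x\mapsto\langle\eps_l,x\rangle\eps_k$.

Extend $\sigma_L$ and $\sigma_{L'}$ by zero on $W^\perp$, and apply the formula of Lemma \ref{reduce}. For $L$ we have $e_1=\eps_0$, $e_2=\eps_1+O(\rho)$, $s=O(\rho)$ and $v=-\eps_{-1}+O(\rho)$. For $L'$ the same holds with each index $k$ replaced by $1-k$. Thus, up to operators of bounded rank and of norm $O(\rho)$,
\begin{align*}
\sigma_L&=\sigma_{\one}+[0,0]+[1,-1]+[-1,1]+[-1,-1],\\
\sigma_{L'}&=\sigma_w+[1,1]+[0,2]+[2,0]+[2,2].
\end{align*}
The operator $\sigma_{\one}\sigma_w$ is multiplication by $\bar w^2$. The other products have traces
\begin{gather*}
\tr([k,l]\sigma_w)=-\langle\eps_k,\eps_{2-l}\rangle,\qquad\tr(\sigma_{\one}[k',l'])=-\langle\eps_{-k'},\eps_{l'}\rangle,\\
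\tr([k,l][k',l'])=\langle\eps_l,\eps_{k'}\rangle\langle\eps_k,\eps_{l'}\rangle.
\end{gather*}
Here $k+l\in\{0,-2\}$ and $k'+l'\in\{2,4\}$, so all of them are $O(\rho)$. This proves the first formula. The second holds because $\Lambda-\sigma_{\one}\sigma_w$ has bounded rank and bounded norm.
\end{proof}

We can now evaluate the integral.

\begin{theorem}\label{variance}
$\Var N/(\E N)^2=d^{-1}+O(d^{-5/4})$.
\end{theorem}

\begin{proof}
By Lemma \ref{tail} and \eqref{crude}, the range $u\geq u_0$ contributes to \eqref{R2} at most
$$Cd^{7/2}e^{-u_0^2/4}\int_0^1(1-q)^{-1/2}dq=O(d^{-5/2}).$$
From now on $u\leq u_0$. Then $q\leq\rho$, and
\begin{equation}\label{weight}
\Big(1-\frac{u^2}d\Big)^{-n/2}=e^{u^2/2}\Big(1+\frac{u^4-2u^2}{4d}+O(d^{-3/2})\Big).
\end{equation}

Let $B$ be the event that $|p_k|>\rho d$ for some $k\in\{2,3,4\}$. Before the phase is normalized, $B$ is contained in the event that $|\sum_{j>5}w_j^k|>\rho d-5$ for such a $k$. This event has probability at most $C\exp(-cd^{1/10})$ by Hoeffding's inequality. It is independent of $w_1+\dots+w_5$, which has a bounded density by \eqref{five}. Hence $h_{1_B}\leq C\exp(-cd^{1/10})$. Now $b\leq2$, $K\leq Cd$ and \eqref{weight} is at most a power of $d$. So we may replace $b^2K$ on $B$ by any polynomially bounded function, with a negligible error.

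Off $B$ we have $|y|\leq\rho$. By Lemma \ref{trace}, Proposition \ref{decor} applies with $r=d-2$ and $t=\bar y+O(\rho/d)$. Also \eqref{bdef} gives $b^2=1-2q^2+2\re y+|y|^2+O(\rho^3)$. Multiplying, and using $2(\re y)^2=|y|^2+\re y^2$, we find
$$b^2K=1-2q^2+3\re y+\tfrac94|y|^2+\tfrac74\re y^2+O(d^{-5/4}).$$
By Lemma \ref{local}, up to the negligible contribution of $B$,
$$h_{b^2K}=H(u)\Big(1-\frac{u^4-4u^2+2}{4d}-\frac{2u^2}d+\frac{3u^2}{2d}+\frac9{4d}+O(d^{-5/4})\Big).$$
When we multiply by \eqref{weight}, the terms in $u^2/d$ and $u^4/d$ cancel. The integrand of \eqref{R2} is therefore
$$\frac{e^{-u^2/2}}{\pi d}\Big(1+\frac7{4d}+O(d^{-5/4})\Big).$$
Since $dx=\sqrt d\,du$ and $\int_0^\infty e^{-u^2/2}du=\sqrt{\pi/2}$, we obtain
$$\frac{\E N(N-1)}{(\E N)^2}=\tau^{-3}\Big(1+\frac7{4d}+O(d^{-5/4})\Big)=1+\frac1d+O(d^{-5/4}).$$
Finally, $1/\E N$ is exponentially small by \eqref{mean}.
\end{proof}

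\section{Applications}

We now identify the source of the variance. Let $S=gg^T$, the matrix of the involution of $g\R^d$, so that $X=\sum_j|S_{jj}|^2$. This function depends only on $R$ and is invariant under the diagonal torus. We write $\|\cdot\|$ for the Hilbert--Schmidt norm. If $A$ is a symmetric $k\times k$ matrix, $x$ is a uniform unit vector in $\C^k$, and $S'$ is the matrix of a random plane in $\C^k$, then Schur orthogonality gives
\begin{equation}\label{schur}
\E|x^TAx|^2=\frac{2\|A\|^2}{k(k+1)},\qquad\E|\tr AS'|^2=\frac{2\|A\|^2}{k+1}.
\end{equation}

\begin{lemma}\label{cov}
We have
$$\E X=\frac{2d}{d+1},\qquad\Var X=\frac4d+O(d^{-2}),\qquad\Cov\Big(\frac N{\E N},X\Big)=\frac2d+O(d^{-2}).$$
\end{lemma}

\begin{proof}
By \eqref{smom}, $\E|S_{11}|^2=2/(d+1)$ and $\Var|S_{11}|^2=4d^{-2}+O(d^{-3})$. Given the first row of $g$, the second row is a uniform unit vector in its Hermitian complement. The restriction of the form $x^Tx$ to this complement has squared norm $d-2+|S_{11}|^2$. By \eqref{schur}, the conditional mean of $|S_{22}|^2$ is
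$$\frac{2(d-2+|S_{11}|^2)}{d(d-1)}.$$
Hence $\Cov(|S_{11}|^2,|S_{22}|^2)=O(d^{-4})$, and the first two formulas follow.

For the third we use Proposition \ref{first}. Let $e=\one/\sqrt d$ and $L=i\R^d\cap e^\perp$. Then $\E[NX]/\E N$ is the mean of $X$ at the plane $\R e\oplus P'$, where $P'\subset e^\perp$ has density $f_L$. Denote this mean by $\widetilde\E$. The first coordinate vector is $d^{-1/2}e+(1-d^{-1})^{1/2}a$, where $a\in e^\perp$ is a real unit vector. So
$$S_{11}=d^{-1}+(1-d^{-1})s,\qquad s=\langle\sigma_{P'}a,a\rangle.$$
Apply Lemmas \ref{reduce} and \ref{moments} to the plane $P'$ and the vector $ia\in L$. They show that under $\widetilde\E$ the law of $s$ is its usual law in dimension $n$, weighted by $|1+s|$. By \eqref{gauss} with $\gamma=d/2$,
$$\widetilde\E(1+s)=\frac{d+2}{d+1},\qquad\widetilde\E|1+s|^2=\frac{(d+2)(d+4)}{(d+1)^2}.$$
Thus $\widetilde\E s=1/(d+1)$ and $\widetilde\E|s|^2=(2d+5)/(d+1)^2$. By symmetry among the coordinates,
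$$\widetilde\E X=\frac1d+\frac{2(d-1)}{d(d+1)}+\frac{(d-1)^2(2d+5)}{d(d+1)^2}=2+O(d^{-2}).$$
Subtracting $\E X$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
By Theorem \ref{variance} and Lemma \ref{cov},
$$\Var\Big(\frac N{\E N}-\frac X2\Big)=\frac1d-\frac2d+\frac1d+O(d^{-5/4})=O(d^{-5/4}).$$
The mean of this variable is $1/(d+1)$.
\end{proof}

It remains to find the limit law of $X$. We use the argument of Meckes \cite{Me} for eigenfunctions of the Laplacian.

\begin{lemma}\label{clt}
The variable $Y=(X-\E X)/\sqrt{\Var X}$ converges in distribution to a standard Gaussian.
\end{lemma}

\begin{proof}
As a function on $U(d)$, $X$ is a sum of matrix coefficients of $\mathrm{Sym}^2\otimes(\mathrm{Sym}^2)^*$, and it is invariant under right multiplication by $O(d)$. This representation has three irreducible summands: the trivial one, the adjoint one, and one more. The adjoint representation has no nonzero $O(d)$-fixed vector. Therefore $Y$ is an eigenfunction of the Laplacian for the Hilbert--Schmidt metric, with eigenvalue $\E|\nabla Y|^2$. Integration by parts gives
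$$\E\big[Ye^{itY}\big]=it\,\E\Big[e^{itY}\frac{|\nabla X|^2}{\E|\nabla X|^2}\Big].$$
If the last quotient tends to $1$ in $L^1$, then the characteristic function $\chi$ of $Y$ satisfies $\chi'(t)=-t\chi(t)+o(1)|t|$. This implies $\chi(t)\to e^{-t^2/2}$.

Let $D=\diag(S_{11},\dots,S_{dd})$. For a Hermitian matrix $A$, the derivative of $X$ along $e^{itA}g$ is $4\re\big(i\tr AS\bar D\big)$. It follows that
$$|\nabla X|^2=4\|S\bar D-D\bar S\|^2=8(X-\re Z),\qquad Z=\sum_{j,k}S_{jk}^2\bar S_{jj}\bar S_{kk}.$$
Since $X\to2$ in $L^1$, it is enough to prove that $\E|Z|\to0$. By the Cauchy--Schwarz inequality and symmetry,
$$(\E|Z|)^2\leq\E X\cdot d\;\E\Big|\sum_kS_{1k}^2\bar S_{kk}\Big|^2.$$

Condition on the first column $(s,v)$ of $S$. The lower right block of $S$ is $-\bar s\,vv^T/|v|^2+S'$, where $S'$ represents the involution of a random plane in $v^\perp$, extended by zero. Hence
$$\sum_kS_{1k}^2\bar S_{kk}=s|s|^2-\frac s{|v|^2}\sum_k|v_k|^4+\tr\big(\diag(v_k^2)\,\bar S'\big).$$
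The unit vector $\hat v=v/|v|$ is uniform and independent of $s$, and $\E\sum|\hat v_k|^4=O(d^{-1})$. By \eqref{smom} and \eqref{schur}, each of the three terms has second moment $O(d^{-2})$. Thus $\E|Z|=O(d^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{typical}]
The variance is given by Theorem \ref{variance}. By Theorem \ref{formula} and Lemma \ref{cov}, the difference between $\sqrt n\,(N/\E N-1)$ and $Y$ tends to zero in $L^2$. So Lemma \ref{clt} gives the limit law. The corollary follows from Chebyshev's inequality and \eqref{mean}.
\end{proof}

\begin{rmk}
\upshape
For odd $n$, the Floer cohomology of the pair $(g\rp^n,T^n)$ has rank $2^{(n+1)/2}$ by \cite{Al}. Thus, for most $g$, the differential cancels all but an exponentially small fraction of the generators.

The refined conjecture of \cite{DE} asks whether $\sharp(\phi(T^n)\cap g\rp^n)$ stochastically dominates $N$ for every Hamiltonian diffeomorphism $\phi$. By Corollary \ref{typical}, this would force at least $(1-\delta)\E N$ intersection points for all $g$ outside a set of measure $O(\delta^{-2}n^{-1})$. We do not know whether that holds.
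\end{rmk}

\section{Spherical Functions}

Let $\Sigma_r$ be the space of symmetric unitary $r\times r$ matrices, with the action $S\mapsto uSu^T$ of $U(r)$ and the invariant probability measure. We recall the following facts from \cite[Chapters XI and XII]{FK}.

The space $L^2(\Sigma_r)$ is the sum of pairwise inequivalent irreducible representations $V_\lambda$, indexed by sequences of integers $\lambda_1\geq\dots\geq\lambda_r$. The dimension $d_\lambda$ of $V_\lambda$ is that of the representation of $U(r)$ with highest weight $2\lambda$. Each $V_\lambda$ contains a unique $O(r)$-invariant function $\varphi_\lambda$ with $\varphi_\lambda(1)=1$, namely
\begin{equation}\label{sph}
\varphi_\lambda(D)=(\det D)^{\lambda_r}\int_{O(r)}\prod_{k=1}^{r-1}\big({\det}_k\,oDo^T\big)^{\lambda_k-\lambda_{k+1}}do.
\end{equation}
Here $\det_k$ is the upper left minor of size $k$. Replacing $\lambda$ by $\lambda^*=(-\lambda_r,\dots,-\lambda_1)$ conjugates $\varphi_\lambda$.

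Let $f(S)=|\det(1-S)|/M_r$ and $c_\lambda=\E[f\varphi_\lambda]$. Suppose that $L=\R^r$ and $L'=u\R^r$. Then $f_L=f$, the function $f_{L'}$ is its translate by $u$, and $\sigma_{L'}\sigma_L$ has the matrix $D=uu^T$. Schur orthogonality gives
\begin{equation}\label{expand}
K(L,L')=\sum_\lambda d_\lambda|c_\lambda|^2\varphi_\lambda(D),\qquad\sum_\lambda d_\lambda|c_\lambda|^2=\E f^2\leq Cr.
\end{equation}

The coefficients are given by Kadell's integral \cite{Ka}; see \cite[Chapter 12]{Fo} for its trigonometric form. We need the case of the Jack parameter $2$, where the normalized Jack polynomials are the functions $\varphi_\lambda$.

\begin{theorem}[Kadell]
If $\lambda_r\geq0$ and $a+b>-1$, then
\begin{multline*}
\E\big[\det(1-S)^a\det(1-\bar S)^b\varphi_\lambda(S)\big]\\
=(-1)^{\lambda_1+\dots+\lambda_r}\prod_{j=1}^r\frac{\Gamma(\frac{j+1}2)\,\Gamma(\frac{j+1}2+a+b)}{\Gamma(\frac{r+2-j}2+a+\lambda_j)\,\Gamma(\frac{j+1}2+b-\lambda_j)}.
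\end{multline*}
The powers are defined by taking principal branches on each eigenvalue.
\end{theorem}

Both sides are multiplied by $(-1)^r$ if we replace $(a,b,\lambda)$ by $(a+1,b-1,\lambda-(1,\dots,1))$. So the formula holds for all $\lambda$. Taking $a=b=\frac12$ and dividing by the case $\lambda=0$, we obtain
\begin{equation}\label{coef}
|c_\lambda|=\prod_{j=1}^rg_j(\lambda_j),\qquad g_j(l)=g_{r+1-j}(-l)=\prod_{i=0}^{l-1}\frac{|j-2i|}{r+3-j+2i}\quad\text{for }l\geq0.
\end{equation}

\section{Decorrelation of the Jacobians}

In this section we prove Proposition \ref{decor}. Its statement is unchanged if $\Lambda$ is replaced by its inverse, which is the matrix $D$ of \eqref{expand}. So put $t=\tr D/r$ and $\rho=r^{-9/20}$, and assume that $|t|\leq2\rho$ and $|\tr D^2|\leq2r\rho$. We order the terms of \eqref{expand} by
$$\|\lambda\|=\min_{m\in\Z}\sum_j|\lambda_j-m|=\sum_{k=1}^{r-1}(\lambda_k-\lambda_{k+1})\min(k,r-k).$$

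\begin{lemma}\label{small}
For every $\lambda$, we have $|\varphi_\lambda(D)|\leq C\rho^{\min(\|\lambda\|,5)}$.
\end{lemma}

\begin{proof}
Let $S=oDo^T$, where $o$ is a random orthogonal matrix with rows $o_1,\dots,o_r$. All minors of $S$ have modulus at most one. We claim that, outside a set of probability $Cr^3\exp(-cr^{1/10})$,
\begin{equation}\label{minor}
|{\det}_kS|\leq C\rho^{\min(k,r-k,5)}\qquad\text{for all }k.
\end{equation}
The lemma follows by applying \eqref{minor} to at most five of the factors in \eqref{sph}, and bounding the others by one.

Complementary principal minors of a unitary matrix have the same modulus. By the symmetry of the law of $S$, it is therefore enough to treat $k\leq r/2$. We have $S_{ij}=o_i^TDo_j$. The entry $S_{jj}$ is a $2$-Lipschitz function of $o_j$ with mean $t$. Given $o_j$, the entry $S_{ij}$ with $i\neq j$ is a $1$-Lipschitz function of $o_i$ with mean zero. By concentration of measure on spheres, all entries have modulus at most $3\rho$, outside a set of probability $Cr^2\exp(-cr\rho^2)$.

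Hadamard's inequality then gives $|\det_kS|\leq(3\sqrt k\,\rho)^k$. This proves \eqref{minor} for $k\leq50$. For $50\leq k\leq r^{4/5}$ it gives the bound $(3r^{-1/20})^{50}\leq C\rho^5$.

For the remaining $k$, fix $j\leq r/2$ and condition on $o_j$. The other rows of index at most $r/2$ span a random real subspace of $o_j^\perp$, of at most half its dimension. Apply concentration to the projections of the real and imaginary parts of $Do_j$ onto this subspace. Outside a set of probability $Ce^{-cr}$,
$$\sum_{i\leq r/2,\ i\neq j}|S_{ij}|^2\leq\tfrac23.$$
So every column of the upper left block of size $k$ has squared length at most $\frac23+9\rho^2\leq\frac34$. Hence $|\det_kS|\leq(3/4)^{k/2}\leq C\rho^5$ for $k>r^{4/5}$.
\end{proof}

For the terms with $\|\lambda\|\leq4$ we also need to bound the coefficients. When $r\geq10$, such a sequence can be written uniquely as
$$\lambda=(\alpha_1,\dots,\alpha_4,0,\dots,0,-\beta_4,\dots,-\beta_1)+(m,\dots,m),$$
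where $\alpha$ and $\beta$ are partitions with $|\alpha|+|\beta|=\|\lambda\|$.

\begin{lemma}\label{low}
If $\|\lambda\|\leq4$, then $c_\lambda=0$ for $|m|\geq4$, and $d_\lambda|c_\lambda|^2\leq Cr^{-4m^2}$ for $|m|\leq3$.
\end{lemma}

\begin{proof}
Replacing $\lambda$ by $\lambda^*$ if necessary, assume $m\geq0$. If $m\geq4$, then the factor $g_6(m)$ in \eqref{coef} vanishes. Suppose $m\leq3$. For $j\leq4$,
$$g_j(m+\alpha_j)=O(r^{-m-\alpha_j}),\qquad g_{r+1-j}(m-\beta_j)=O(r^{m-\beta_j}).$$
The product of the remaining factors is
$$\prod_{i=0}^{m-1}\prod_{j=5}^{r-4}\frac{j-2i}{r+3-j+2i}=\prod_{i=0}^{m-1}\frac{(r-4-2i)!\,(6+2i)!}{(4-2i)!\,(r-2+2i)!}=O(r^{-2m^2}).$$
Thus $|c_\lambda|\leq Cr^{-\|\lambda\|-2m^2}$. Up to a power of the determinant, the representation with highest weight $2\lambda$ occurs in a tensor product of $\|\lambda\|$ copies of $\mathrm{Sym}^2\C^r$ or its dual. So $d_\lambda\leq r^{2\|\lambda\|}$.
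\end{proof}

\begin{proof}[Proof of Proposition \ref{decor}]
By Lemma \ref{small} and \eqref{expand}, the terms with $\|\lambda\|\geq5$ contribute $O(r\rho^5)=O(r^{-5/4})$. By Lemma \ref{low}, only a bounded number of the other terms are nonzero. Those with $m\neq0$ contribute $O(r^{-4})$. Those with $m=0$ and $\|\lambda\|\in\{3,4\}$ contribute $O(\rho^3)$.

What remains is the constant term $1$, the four terms below, and the complex conjugates of the first three. The dimensions come from Weyl's formula and the coefficients from \eqref{coef}. The spherical functions are obtained from \eqref{sph} using the moments of degree at most four of a random orthogonal matrix.
$$
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c}
\lambda&d_\lambda&|c_\lambda|&\varphi_\lambda(D)\\ \hline
(1,0,\dots,0)&\dfrac{r(r+1)}2&\dfrac1{r+2}&\dfrac{\tr D}r\\
(2,0,\dots,0)&\dbinom{r+3}4&\dfrac1{(r+2)(r+4)}&\dfrac{(\tr D)^2+2\tr D^2}{r(r+2)}\\
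(1,1,0,\dots,0)&\dfrac{r^2(r^2-1)}{12}&\dfrac2{(r+1)(r+2)}&\dfrac{(\tr D)^2-\tr D^2}{r(r-1)}\\
(1,0,\dots,0,-1)&\dfrac{r^2(r+1)^2}4-r^2&\dfrac1{(r+2)^2}&\dfrac{(r+1)|\tr D|^2-2r}{(r-1)r(r+2)}
\end{array}
$$
Up to $O(1/r)$, the four numbers $d_\lambda|c_\lambda|^2$ are $\frac12$, $\frac1{24}$, $\frac13$ and $\frac14$. Up to $O(\rho/r)$, the four spherical functions are $t$, $t^2$, $t^2$ and $|t|^2$. Therefore
$$K(L,L')=1+\re t+2\Big(\frac1{24}+\frac13\Big)\re t^2+\frac14|t|^2+O(r^{-5/4}),$$
as claimed.
\end{proof}

\end{document}
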